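\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\D{\mathbb D}
\def\cL{\mathcal L}
\def\cZ{\mathcal Z}
\def\Tor{{\rm Tor}}
\def\Conf{{\rm Conf}}

\begin{document}
\title{Stable homology of the spaces of Chebyshev polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the stable rational homology of the varieties of polynomials $D$ whose Pell--Abel equation has a primitive solution of degree $n$. These varieties contain the isoharmonic deformations with rational harmonic measures. Their connected components, found by Bogatyrev and Gendron, are indexed by partitions $\deg D=k_1+k_2$. After a normalization, each component is a subvariety of half the dimension in the space of configurations of $k_1$ black and $k_2$ white points in the plane. We prove that its inclusion is an isomorphism on $H_d(\,\cdot\,;\Q)$ whenever $k_1$, $k_2$, $n-k_1$, $n-k_2$ are at least $12d+26$. In particular, the stable Betti numbers $1,3,5,10,\dots$ depend neither on the genus nor on $n$. The proof relies on the combinatorics of noncrossing partitions and on surgery of branched coverings. As an application, we count solvable Pell--Abel equations over finite fields of characteristic $p>n$, uniformly in the genus.
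\end{abstract}

\tableofcontents

\section{Introduction}

Let us start from a union of $g+1$ disjoint real intervals and the monic polynomial $D$ of degree $2g+2$ vanishing at their endpoints. The equilibrium measures of all the intervals are rational precisely when the Pell--Abel equation
\begin{equation}\label{Pell}
P^2-DQ^2=1
\end{equation}
has a polynomial solution with $\deg P>0$. Such a $P$ is a Chebyshev polynomial of the intervals. Dragovi\'c and Shramchenko \cite{DS} studied {\it isoharmonic deformations}, which move the endpoints and keep the harmonic measures fixed. They found differential equations for this motion, related it to constrained Schlesinger systems, and straightened it on comb regions. For rational measures the motion preserves \eqref{Pell}, and they call it the Chebyshev dynamics.

\smallskip
In algebro-geometric terms, \eqref{Pell} says that $\infty^+-\infty^-$ is a torsion point in the Jacobian of the curve $w^2=D(z)$. Its order $n$ is the least degree of a solution. The complex curves with a given $n$ form a $g$-dimensional variety, and the families of \cite{DS} with rational measures are real pieces of it. The same variety governs periodic billiard trajectories in ellipsoids \cite{DR}, extremal polynomials \cite{Bog} and the rational fibers of the Betti map \cite{BCZ}. The equations of \cite{DS} describe it locally. We address the global question.

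\begin{itemize}
\item {\it What is the topology of the varieties swept out by the complex Chebyshev dynamics?}
\end{itemize}

For $g=1$ one gets the modular curves behind Poncelet polygons and Hitchin's solutions of Painlev\'e VI \cite{Hit}. Their first Betti numbers are unbounded in $n$. For arbitrary $g$, Bogatyrev and Gendron \cite{BG} classified the connected components. The invariant is the partition $2g+2=k_1+k_2$ of the zeros of $D$ according to the value $\mp1$ of $P$. We are not aware of earlier results on the higher homology for general $g$ and $n$.

\smallskip
Theorem \ref{main} below computes the rational homology in a range of degrees which is linear in $\min(k_1,k_2,n-k_1,n-k_2)$. In this range the dependence on $n$ disappears. The variety has the homology of the space of {\it all} polynomials $D$ with zeros split into two groups, although it has only half the dimension. This is a counterpart, for Chebyshev polynomials, of the theorems of Harer and Madsen--Weiss on moduli of curves.

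\smallskip
Stable homology is known for strata of differentials with many simple zeros \cite{Tos,CL}, for polynomials with a bounded amount of non-simple ramification \cite{Ban}, and for Hurwitz spaces with a fixed finite group \cite{EVW,LL}. These results do not apply here. The periods of our differentials are fixed, the ramification over two points is unbounded, and the monodromy group grows with $n$.

\smallskip
We do borrow the general strategy of Ellenberg--Venkatesh--Westerland \cite{EVW}, in the form given to it by Randal-Williams \cite{RW} and Landesman--Levy \cite{LL}. One bounds the bar construction of a monoid of coverings, and then shows that certain localizations of its homology vanish. Both steps need new proofs in our setting, given in Propositions \ref{prop_tor} and \ref{prop_nil}. The first uses the description of polynomials by chains of noncrossing partitions, as in Dougherty--McCammond \cite{DM}, and a Morse function in the manner of Bestvina--Brady \cite{BB}. The second moves classical Chebyshev polynomials across a family of coverings. The algebra is arranged so that no constant depends on $n$.

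\medskip
{\bf Organization of the paper.}
\smallskip

Section \ref{sect_spaces} defines the varieties, and Section \ref{sect_thm} states the theorems. Section \ref{sect_graft} introduces a product of polynomials and describes its effect on components. Sections \ref{sect_nc} and \ref{sect_chords} contain the two main ingredients. We prove homological stability in Section \ref{sect_stab} and identify the stable homology in Section \ref{sect_main}. Section \ref{sect_appl} gives applications. Homology has rational coefficients throughout.

\section{Spaces of Chebyshev polynomials}\label{sect_spaces}

Let $T_e$ be the classical Chebyshev polynomial of degree $e$. If \eqref{Pell} is solvable for a squarefree $D$, then its nonconstant solutions are $\pm T_e\circ P_0$, $e\geq1$. Here $P_0$ is the {\it primitive} solution, and $\deg P_0$ is the order of $\infty^+-\infty^-$, see \cite[Section 2]{BG}.

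Put $f=(1+P)/2$ and rescale $z$ to make $f$ monic. Every monic polynomial $f$ of degree $n\geq 1$ can be written uniquely as
\begin{equation}\label{eq_f}
f=D_1Q_1^2,\qquad f-1=D_2Q_2^2,
\end{equation}
with all factors monic and $D_1,D_2$ squarefree. Then $P=2f-1$ solves \eqref{Pell} for $D=D_1D_2$. We call $f$ primitive if this solution is primitive. Write $k=(k_1,k_2)$, where $k_i=\deg D_i$. We call $(n,k)$ the {\it type} of $f$, and $r=(k_1+k_2)/2=g+1$ its {\it rank}.

\begin{definition}
The variety $X_n(k)$ consists of the primitive monic polynomials of type $(n,k)$. The variety $\Conf(k)$ consists of the pairs $(D_1,D_2)$ of monic polynomials of degrees $k_1,k_2$ with squarefree product. We set $\Phi:X_n(k)\to\Conf(k)$, $\Phi(f)=(D_1,D_2)$.
\end{definition}

The map $\Phi$ is injective, since $D$ determines $P_0$ up to sign. The variety $X_n(k)$ is smooth of dimension $r$. Indeed, the differential of $D_iQ_i^2$ has as its image the multiples of $G_i=Q_i\gcd(Q_i,D_i)$ of degree less than $n$. The polynomials $G_1,G_2$ are coprime and divide $f'$. So the two images together span all polynomials of degree less than $n$. This argument is valid over $\Z[1/n!]$.

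We will use the following theorem of Bogatyrev and Gendron \cite[Theorem 1.2]{BG}. {\it For $g\geq1$, the space of monic squarefree $D$ of degree $2g+2$ with a primitive solution of degree $n$ has exactly one component for each unordered pair $\{k_1,k_2\}$ with $k_1+k_2=2g+2$, $1\leq k_i\leq n$ and $k_i\equiv n \pmod 2$, and has no other components.} For $g=0$ the primitive solution has degree one. Accordingly, let
\[
\Gamma=\{(n,k):\ 1\leq k_i\leq n,\ k_i\equiv n \ ({\rm mod}\ 2)\}\setminus\{(n,1,1):n>1\}.
\]

\section{Theorem 1: Stable homology of the Pell--Abel varieties}\label{sect_thm}

\begin{theorem}\label{main}
Let $(n,k)\in\Gamma$ and $\min(k_1,k_2,n-k_1,n-k_2)\geq 12d+26$. Then
\[
\Phi_*:H_d(X_n(k))\longrightarrow H_d(\Conf(k))
\]
is an isomorphism.
\end{theorem}

The proof goes through a stability theorem, which needs no condition on $n-k_i$.

\begin{theorem}\label{stab}
Let $(n,k)\in\Gamma$ and $\min(k_1,k_2)\geq12d+26$. Attaching one more sheet to the covering $f$ induces an isomorphism
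$H_d(X_n(k_1,k_2))\cong H_d(X_{n+1}(k_1+1,k_2+1))$.
\end{theorem}

\begin{remark}\label{rem_conf}{\rm
The target of $\Phi_*$ is classical \cite{Coh}. The algebra $\bigoplus_kH_*(\Conf(k))$ is free graded commutative on a basis of the free graded Lie algebra on two odd letters. A word with $m$ letters has degree $m-1$, and $k$ counts the letters. Hence adding a point of either colour is an isomorphism on $H_d$ once $k_1,k_2\geq2d$. The stable homology is that of a component of $\Omega^2(S^2\vee S^2)$, with Betti numbers $1,3,5,10,\dots$
}\end{remark}

\begin{remark}{\rm
A linear range is the best possible, up to the constant. The variety $X_n(k)$ is the product of $\C$ and an affine variety of dimension $g$, so it has no homology above degree $g$. Some condition on $n-k_i$ is also needed. If $k_1=n$, the resultant of $D_1$ and $D_2$ is constant on $X_n(k)$, and $\Phi_*$ is not onto in degree one. We make no claim on the higher homology of the components with small $k_1$ or $k_2$.
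}\end{remark}

\section{Grafting of polynomials. Labels and components}\label{sect_graft}

\subsection{The monoid of polynomials}

Let $\D$ be the disc $|v-\frac12|\leq\frac32$. Let $M_n$ be the set of monic polynomials of degree $n$, with zero coefficient of $z^{n-1}$, whose critical values lie in $\D$. We topologize it as the disjoint union of the pieces $M_n(k)$ of fixed type.

By the Riemann existence theorem, such a polynomial is the same as a branched covering of the plane by a plane, with a chosen sheet over $(2,+\infty)$. All operations below are performed on coverings. They are continuous because the branch points and the monodromy vary continuously. Compressing the target into $\D$ by an isotopy fixing $[0,1]$ shows that the primitive part of $M_n(k)$ is homotopy equivalent to $X_n(k)$.

For $\theta\in\mathbb R/n\Z$, let $\gamma_\theta$ be the lift of the ray $\{\frac12+te^{2\pi i\theta}:t\geq\frac32\}$ which goes to infinity in the direction $e^{2\pi i\theta/n}$. We call $\theta$ a {\it position} and $\gamma_0$ the {\it root ray}. Two rays {\it land together} if they have the same finite endpoint. The rotation $(\rho f)(z)=f(e^{2\pi i/n}z)$ shifts the positions by one, and $\rho^n=1$ on $M_n$.

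Take $f\in M_n$, $y\in M_m$ and $\theta\in[0,n]$. Slit both coverings along their rays $\gamma_\theta$ and glue them crosswise. This gives the {\it graft} $f*_\theta y\in M_{n+m}$. Its positions are, in order, $[0,\theta]$ of $f$, then $[\theta,\theta+m]$ of $y$, then $[\theta,n]$ of $f$. The new critical value lies on $\partial\D$, so types add.

Put $y\cdot f=f*_0y$. This product is associative. With a formal unit $M_0$, the space $M=\bigsqcup M_n$ is a topological monoid. We write
\[
R=C_*(M),\qquad H=H_*(M),\qquad A=H_0(M)
\]
for its algebra of normalized chains, its homology, and its algebra of components. All three are graded by type.

The elements of rank one are the monic polynomials $\tau(z)=\frac12(1\pm T_e(\lambda z))$. For odd $e$ there are $e$ of them. They have $k=(1,1)$ and are permuted cyclically by $\rho$. For even $e$ they have $k=(2,0)$ or $(0,2)$. We single out
\[
\sigma=z,\qquad\sigma_1=z^2+1,\qquad\sigma_2=z^2,
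\]
of types $(1,1,1)$, $(2,2,0)$, $(2,0,2)$. The map in Theorem \ref{stab} is $f\mapsto f\cdot\sigma$.

\begin{lemma}\label{lem_twist}
Let $\tau$ have rank one and degree $e$.
\begin{itemize}
\item[(a)] The maps $(y,f)\mapsto y\cdot f$ and $(y,f)\mapsto f\cdot\rho^ny$ on $M_m\times M_n$ are homotopic.
\item[(b)] The elements $\rho^j\tau$ commute in $A$. Every $\rho$-invariant polynomial in them is central in $H$.
\item[(c)] The maps $y\mapsto y\cdot\tau$ and $y\mapsto y\cdot\rho^\kappa\tau$ on $M_w$ are homotopic, where $\kappa=w^2/\gcd(w,e)$. If $e\nmid w$, then $e\nmid\kappa$.
\end{itemize}
\end{lemma}
{\it Proof.} The homotopy in (a) is $f*_\theta y$, $0\leq\theta\leq n$. Part (b) follows from (a) and $\rho^e\tau=\tau$. Applying (a) twice gives $y\cdot\tau\simeq\rho^ey\cdot\rho^w\tau$. We repeat this $w/\gcd(w,e)$ times to get (c). If a prime divides $w$ to a lower power than it divides $e$, then it divides $\kappa$ and $w$ to the same power. $\Box$

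\subsection{Labels}

For $\tau$ of rank one and degree $e$, let $M^\tau$ consist of the unit and the polynomials $f=\tau\circ h$ with $h$ monic. Equivalently, $e\mid n$, and reduction of positions modulo $e$ extends to a map of coverings from $f$ to $\tau$.

By the description of the solutions of \eqref{Pell}, each $f$ has a unique $\tau$ of largest degree with $f\in M^\tau$. We call it the {\it label} of $f$. We have $f\in M^{\tau'}$ if and only if the label lies in $M^{\tau'}$. The primitive polynomials are those with label $\sigma$. The label is locally constant, because so are the order of a torsion section and the leading coefficient $\lambda$ of $P_0$, up to sign.

\begin{lemma}\label{lem_label}
(a) A product $f\cdot f'$ lies in $M^\tau$ if and only if both factors do.

(b) There is an isomorphism of monoids $M^\tau\cong M$ which preserves the rank, takes $\tau$ to $\sigma$, and takes the label $\tau$ to the label $\sigma$. For odd $e$ it preserves $k$. For even $e$ all elements of $M^\tau$ have $\min(k_1,k_2)=0$.
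\end{lemma}
{\it Proof.} (a) Maps of coverings from $f$ and $f'$ to $\tau$ glue along the root rays. Conversely, the rays $\gamma_0$ and $\gamma_{\deg f}$ of $f\cdot f'$ land together over the point $2$, where $\tau$ is unramified. So a map to $\tau$ sends both to the root ray, and it splits into maps from $f$ and $f'$.

(b) The critical values of $h$ lie in the disc $\tau^{-1}(\D)$. The zeros of $D_1D_2$ are the points of odd order of $h$ over the two simple zeros of $\tau(\tau-1)$. Compose $h$ with an orientation-preserving homeomorphism of the plane which takes this disc, these two points and the root ray of $\tau$ to $\D$, $\{0,1\}$ and $[2,+\infty)$. The values of $\tau$ at the two points are different for odd $e$ and equal for even $e$. $\Box$

\smallskip
By (a), the label of a product depends only on the labels of the factors. Thus $R$, $H$ and $A$ are graded by a commutative monoid of labels. Multiplication either keeps a label or lowers its degree. So $A$ has a filtration by two-sided ideals, finite in each type, whose quotients are $\Q$ and the bimodules $A_\tau$ spanned by the components with label $\tau$.

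\subsection{Components}

\begin{lemma}\label{lem_comp}
The primitive components of $M$ correspond bijectively, by their types, to $\Gamma$.
\end{lemma}
{\it Proof.} The case of rank one is clear. In higher rank, the theorem of \cite{BG} says that the primitive components with given $n$ and $\{k_1,k_2\}$ form one orbit under $\rho$ and $\iota:f\mapsto1-f(e^{\pi i/n}z)$.

Each type in $\Gamma$ of rank at least two is attained by a product $\sigma\cdot y$, which is primitive. For $y$ we take $\min(k_1,k_2)-1$ factors $\sigma$ and $|k_1-k_2|/2$ factors $\sigma_1$ or $\sigma_2$, and raise the degree of one factor by a suitable even number. Since $\rho(\sigma\cdot y)=y\cdot\sigma\simeq\sigma\cdot y$, the rotation fixes this component. This settles the case $k_1\neq k_2$.

If $k_1=k_2$, take $\sigma^{k_1-1}\cdot\tau$ with $\tau$ of odd degree. Up to rotation, its image under $\iota$ is again an element $\rho^j\tau$ with $k_1-1$ single sheets grafted on. Sliding the grafts and using Lemma \ref{lem_twist}(c) with $w=1$, we see that it lies in the same component. $\Box$

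\smallskip
From now on we write $\mu=\min(k_1,k_2)$.

\begin{lemma}\label{lem_kos}
Let $y_0=\tau,y_1,y_2\in M^\tau$ correspond to $\sigma,\sigma_1,\sigma_2$ under Lemma \ref{lem_label}(b). They act on $A_\tau$ by commuting operators, and the homology of their Koszul complex lies in ranks at most $4$. If $\deg\tau$ is odd, multiplication by $\tau$ is injective on $A_\tau$ and its cokernel lies in $\mu\leq2$.
\end{lemma}
{\it Proof.} We may assume $\tau=\sigma$. Then $A_\sigma$ has the basis $\Gamma$, and the operators add types. In type $(n,k)$, the Koszul complex is the augmented chain complex of a simplicial complex. Its faces are the subsets of $\{\sigma,\sigma_1,\sigma_2\}$ whose total type can be subtracted from $(n,k)$ without leaving $\Gamma$.

Suppose $k_1\geq k_2$ and $k_1\geq5$. If $n>k_2$, this complex is a cone with apex $\sigma_1$. If $n=k_2$, it is the single vertex $\sigma$. So the homology lies in $\max(k_1,k_2)\leq4$. The cokernel of $\sigma$ is spanned by types with $\mu=1$ or $k=(2,2)$. $\Box$

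\section{Combinatorics of noncrossing partitions}\label{sect_nc}

\begin{proposition}\label{prop_tor}
The space $\Tor^R_p(\Q,\Q)$ lies in rank $p$. Moreover, $\dim H_*(M_n(k))\leq8^n$.
\end{proposition}

\subsection{The local algebra}

Let $L_m$ be the space of monic polynomials of degree $m$, topologized as a disjoint union according to the number $s$ of zeros of odd order. Writing a polynomial as $DQ^2$, we see that each piece is homotopy equivalent to the space of $s$ distinct points in the plane. Rationally this is a point for $s\leq1$ and a circle for $s\geq2$. Placing zeros side by side turns $\cL=\bigoplus_m\cL_m=\bigoplus_mH_*(L_m)$ into the algebra
\[
\cL=\Q[x,y]\otimes\Lambda[\xi].
\]
The generators have $(m,s)=(1,1),(2,0),(2,2)$ and homological degrees $0,0,1$.

Hence $\Tor^{\cL}(\Q,\Q)$ is an exterior algebra on two classes of total degree $1$, tensored with a divided power algebra on a class of total degree $2$. It follows that
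\begin{equation}\label{loc}
\mbox{the part of $\Tor^{\cL}(\Q,\Q)$ with given $(m,s)$ lies in total degree $(m+s)/2$.}
\end{equation}
The part with given $m$ has dimension at most $2$.

\subsection{Chains of partitions}

Let $f\in M_n$, and let $t\in(0,1)$ not be the real part of a critical value. The line ${\rm Re}\,v=t$ lifts to $n$ disjoint arcs, which cut the plane into $n+1$ regions. The regions over ${\rm Re}\,v<t$ define a noncrossing partition $\pi_t$ of the half-integer positions. The other regions define the complementary partition $\pi_t^*$ of the integer positions. The blocks of $\pi_t$ and $\pi_t^*$ are the vertices of a plane tree whose edges are the arcs. Its {\it root block} is the block containing $0$. As $t$ grows, $\pi_t$ becomes coarser and $\pi_t^*$ becomes finer.

The open sets $O_\pi=\{f:\pi_t=\pi\mbox{ for some }t\}$ cover $M_n$. Their nonempty intersections $O_c$ correspond to chains $c=(\pi_0<\dots<\pi_j)$. For $f\in O_c$, choose values of $t$ realizing the chain; the choices form a contractible set. Cut $f$ along the corresponding lines. We obtain coverings of discs by discs: one on the left for each block of $\pi_0$, one on the right for each block of $\pi_j^*$, and others over the strips in between. The last ones do not lie over $0$ or $1$, and they range over contractible spaces. The chain prescribes the gluing. Therefore
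\begin{equation}\label{coef}
H_*(O_c)=\bigotimes_{B\in\pi_0}\cL_{|B|}\ \otimes\bigotimes_{B\in\pi_j^*}\cL_{|B|}.
\end{equation}
The numbers $s$ add up to $k_1$ in the first product and to $k_2$ in the second.

Omitting an inner element of $c$ induces the identity in \eqref{coef}. Omitting the first or the last element merges blocks and induces multiplication in $\cL$. To see this, contract the critical values of the merging coverings towards $0$, or towards $1$. They then occupy small disjoint discs in the merged covering, through affine maps whose angles do not depend on them.

A product $M_{n_1}\times\dots\times M_{n_p}$ is the subspace of $M_n$ where the rays $\gamma_0,\gamma_{n_1},\gamma_{n_1+n_2},\dots$ land together. In $O_c$, this condition concerns only the covering attached to the root block, which it splits into $p$ factors. Apply the Mayer--Vietoris spectral sequence of our cover to all terms of the bar complex of $R$. We find that $\Tor^R(\Q,\Q)$ is a subquotient of the homology of a complex $\mathcal C$. This is the complex of chains of noncrossing partitions with coefficients \eqref{coef}, in which the factor of the root block $B$ is replaced by the part $m=|B|$ of the bar complex of $\cL$.

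\subsection{Filtration by area. Proof of Proposition \ref{prop_tor}}

The {\it depth} of a position is the distance in the tree from its block to the root block. The {\it area} of $\pi$ is the sum of the depths of all $2n$ integer and half-integer positions. Order the positions from $0$ to $n$. Refine one block $B$ of $\pi$ or of $\pi^*$ nontrivially, keeping the partition noncrossing. There are two basic cases.
\begin{itemize}
\item[(i)] The block $B$ is not the root block and is split into intervals. Some children of $B$ then merge with its parent. No depth increases and some depth decreases, so the area decreases.
\item[(ii)] The block $B$ is the root block, or its first and last elements stay together. No depth decreases and the split-off positions get deeper, so the area increases.
\end{itemize}

Choose a total order $\prec$ on partitions which refines the order by area. Filter $\mathcal C$ by the $\prec$-largest element $\pi$ of a chain. The graded piece at $\pi$ is the tensor product of two complexes. One is formed by chains of refinements of $\pi$, and the other by chains of refinements of $\pi^*$. In both, the proper refinements are restricted to the set $N$ of those which precede $\pi$. Each complex computes the cone of the map from the homotopy colimit of the coefficients over $N$ to the coefficient at $\pi$.

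For a refinement $\nu$, define a coarser refinement $\bar\nu$ block by block. On a non-root block $B$ it is the finest partition of $B$ into intervals which is coarser than $\nu$. On the root block it is the whole block. If $\bar\nu$ is trivial, then $\nu$ is made of refinements (ii), so $\nu\notin N$. If $\bar\nu$ is nontrivial, then $\bar\nu\in N$ by (i). Thus $\nu\mapsto\bar\nu$ is a closure operator on $N$, and its image is homotopy cofinal in $N$.

That image consists of all nontrivial splittings of non-root blocks into intervals. The resulting cone is the tensor product, over the non-root blocks, of bar complexes of $\cL$, each shifted down by one. Together with the root factor, the graded piece at $\pi$ has homology
\[
\bigotimes_{B\in\pi\cup\pi^*}\Tor^{\cL}(\Q,\Q)_{m=|B|},\qquad\mbox{shifted down by $n$.}
\]
The block sizes add up to $2n$, and the numbers $s$ add up to $2r$. By \eqref{loc}, this homology lies in degree $(2n+2r)/2-n=r$. This proves the first statement.

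For $H_*(M_n(k))$ we use the same filtration without the bar complex. The root factor is then $\cL_{|B|}$, with $s$ determined by $k$ and the other factors. Each of the at most $4^{n-1}$ partitions contributes a space of dimension at most $2^{n+1}$. $\Box$

\section{Moving Chebyshev polynomials across a covering}\label{sect_chords}

Fix $\tau$ of rank one and odd degree $e\geq3$, and put
\[
\Theta_\tau=\tau\prod_{j=1}^{e-1}(\tau-\rho^j\tau)\in A.
\]

\begin{proposition}\label{prop_nil}
Every class in $H_*(M_n\setminus M^\tau)$ is annihilated by a power of $\Theta_\tau$.
\end{proposition}

If $e\nmid n$, this follows from Lemma \ref{lem_twist}(c). So assume $e\mid n$. Represent the class as $F_*\alpha$, where $F:K\to M_n\setminus M^\tau$ is a map from a finite complex. We first deform $F\cdot\tau^N$ so that every member of the family has a part of degree not divisible by $e$. We then apply Lemma \ref{lem_twist}(c) to these parts.

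\subsection{Bad chords}

An oriented chord $\ell$ of $\D$ is {\it admissible} for $f$ if it avoids $0,1,2$ and the critical values of $f$. A lift of $\ell$ to $f$ joins a position $\theta$ to a position $\theta'$. The lift of $\ell$ to $\tau$ which starts at $\theta$ modulo $e$ ends at some position $\theta''$. We call the lift to $f$ {\it bad} if $\theta'\not\equiv\theta''\pmod e$. A chord is bad if it has a bad lift.

All residue classes contain equally many positions over a given point. Hence {\it a bad chord has at least two bad lifts}.

Let $V_\varphi$ be the set of $f$, of any degree divisible by $e$, having an admissible bad chord of direction $\varphi$. It is open. Every $f\notin M^\tau$ lies in some $V_\varphi$. Indeed, choose $\varphi$ so that no line of this direction contains two of the points formed by $0$, $1$ and the critical values. The admissible chords of this direction and the exterior of $\D$ then generate all the monodromy. If no chord were bad, reduction modulo $e$ would extend to a map from $f$ to $\tau$.

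Given an admissible chord $\ell$, a position $\theta$ over its initial point and $\chi\in[0,1]$, we define a {\it move}. Slit $f$ along $\gamma_\theta$ and along the initial fraction $\chi$ of the lift of $\ell$. Slit $\tau$ in the same way at $\theta$ modulo $e$, and glue crosswise. The result lies in $M_{n+e}$, and the positions of $f$ and of $\tau$ keep their residues modulo $e$. For $\chi=0$ the result is $f*_\theta\tau$, which is defined for all $f$.

\begin{lemma}\label{lem_move}
(a) A move takes each $V_\varphi$ into itself.

(b) If the lift is bad and $\chi=1$, then two rays of the new polynomial land together over the endpoint of $\ell$. Their positions differ by an integer not divisible by $e$.
\end{lemma}
{\it Proof.} (a) The chords parallel and close to an admissible bad chord are admissible and bad. Choose one which avoids the endpoints of $\ell$ and the new critical value. It crosses the slit at most once. So the move changes at most one of its lifts to $f$, and a second bad lift survives.

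(b) The two rays issue from the tip of the slit, one on a sheet of $f$ and one on a sheet of $\tau$. Their positions are congruent to $\theta'$ and $\theta''$. $\Box$

\subsection{Deformation of the family}

Cover $K$ by subcomplexes $K_1,\dots,K_m$, after subdivision, with $F(K_i)\subset V_{\varphi_i}$. We treat $i=1,\dots,m$ in turn. By Lemma \ref{lem_move}(a), the family obtained so far still maps $K_i$ to $V_{\varphi_i}$.

Cover $K_i$ by finitely many subcomplexes $K_\omega$. For each, choose a chord of direction $\varphi_i$ and a starting position such that, on a neighbourhood of $K_\omega$, the chord is admissible and the lift is bad. After a perturbation, all chords chosen at this and at earlier steps have distinct endpoints. For each $\omega$ perform the move, taking for $\chi$ a function on $K$ which is supported in that neighbourhood and equals $1$ on $K_\omega$. The chords of one step are parallel, so these moves do not affect each other.

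Each move is homotopic to multiplication by $\tau$: first let $\chi$ decrease to zero, and then slide the graft. Later slits do not meet the rays given by Lemma \ref{lem_move}(b). They only change the positions of these rays by fixed multiples of $e$.

We end with a map $F'\simeq F\cdot\tau^N$ and a finite cover $K=\bigcup_{\omega\in\Omega}K_\omega$ by subcomplexes. On $K_\omega$, the rays of $F'$ at two fixed positions $\theta_\omega<\theta_\omega+w_\omega$ land together, and $e\nmid w_\omega$. The corresponding points $b_\omega\in\partial\D$ are distinct. On $K_\omega\cap K_{\omega'}$ the two pairs of rays are disjoint. So the two intervals of positions are nested or disjoint.

\subsection{Proof of Proposition \ref{prop_nil}}

Graft one more copy of $\tau$ at each position $\theta_\omega+w_\omega$, over the whole of $K$. Over $K_\omega$, the two rays cut off a polynomial $y$, which includes the grafts made between them. Its degree $\tilde w_\omega$ is constant and congruent to $w_\omega$ modulo $e$. Together with its own graft, this part is the product $y\cdot\tau$, formed with the base point $b_\omega$ in place of $2$.

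Lemma \ref{lem_twist} holds for any base point on $\partial\D$. It gives a homotopy $h_\omega$, defined for all $y$ of degree $\tilde w_\omega$, from $y\cdot\tau$ to $y\cdot\rho^{\kappa_\omega}\tau$, where $e\nmid\kappa_\omega$.

For $\varepsilon\in\{0,1\}^\Omega$, let $F_\varepsilon$ be obtained from $F'$ by grafting $\rho^{\varepsilon_\omega\kappa_\omega}\tau$ at $\theta_\omega+w_\omega$ for each $\omega$. Sliding the grafts gives
\begin{equation}\label{slide}
F_\varepsilon\simeq F\cdot\tau^N\cdot\prod_\omega\rho^{\varepsilon_\omega\kappa_\omega}\tau.
\end{equation}
These maps extend to the complex
\[
\widehat K=\{(x,t)\in K\times[0,1]^\Omega:\ t_\omega\in\{0,1\}\mbox{ unless }x\in K_\omega\}.
\]
Indeed, at $(x,t)$ we first make all the grafts. For the $\omega$ with $x\in K_\omega$, we then replace the cut-off parts by their images under $h_\omega$ at time $t_\omega$, starting from the innermost. A replacement does not disturb the rays which enclose it. At $t_\omega=0$ or $1$ it only specifies the graft. So the definitions agree on overlaps.

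Let $\delta_\omega=[0]-[1]$, and let $\eta_\omega$ be the interval with boundary $\delta_\omega$. Consider the cellular chains $\Delta\times\prod_\omega c_\omega$ of $\widehat K$. Here $\Delta$ is a simplex of $K$, and $c_\omega$ is $\delta_\omega$, or may be $\eta_\omega$ if $\Delta\subset K_\omega$. They span a subcomplex. Filter it by $\dim\Delta$. Every $\Delta$ lies in some $K_\omega$, so every graded piece has an acyclic tensor factor. Thus the subcomplex is acyclic, and $\alpha\times\prod\delta_\omega$ vanishes in $H_*(\widehat K)$. By \eqref{slide},
\[
F_*\alpha\cdot\tau^N\prod_\omega(\tau-\rho^{\kappa_\omega}\tau)=0.
\]
The multiplier divides a power of $\Theta_\tau$. $\Box$

\section{Proof of Theorem \ref{stab}}\label{sect_stab}

In this section tensor products are derived and taken over $R$, unless stated otherwise. They inherit the gradings by type and by label. Let $I$ be the kernel of $R\to A$, so that $H_*(I)=H_{>0}$.

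\subsection{Bounds on the rank}

\begin{lemma}\label{lem_A}
The space $\Tor_p^R(A,\Q)$ lies in ranks at most $p+4$.
\end{lemma}
{\it Proof.} By the filtration of $A$, it suffices to treat $W=A_\tau\otimes\Q$. Consider left multiplication by the elements $y_0,y_1,y_2$ of Lemma \ref{lem_kos}.

A central element of $A$ of positive rank, which is also central in $H$, acts by zero on $\Tor^H(A_\tau,\Q)$. Each $y_i$ is a root of the polynomial $\prod_j(T-\rho^jy_i)$. Its lower coefficients are such elements, by Lemma \ref{lem_twist}(b). So $y_i$ is nilpotent on $\Tor^H(A_\tau,\Q)$. By the spectral sequence of the bar complex, it is nilpotent on each $H_p(W)$.

Suppose $H_p(W)\neq0$ in rank $r$. Then $y_0$ has a kernel on $H_p(W)$ in some rank at least $r$. So the cone of $y_0$ has nonzero $H_{p+1}$ in some rank at least $r+1$. Repeating this with $y_1$ and $y_2$, we get nonzero $H_{p+3}$ of the Koszul complex of $W$ in some rank at least $r+3$. By Lemma \ref{lem_kos} and Proposition \ref{prop_tor}, that rank is at most $(p+3)+4$. $\Box$

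\begin{lemma}\label{lem_I}
Let $B$ be a graded left $A$-module lying in $\mu\leq c$. Then $H_p(I^{\otimes s}\otimes B)$ vanishes for $p<s$ and lies in $\mu\leq c+12p$.
\end{lemma}
{\it Proof.} We have $H_0(I\otimes\Q)=0$ and $H_p(I\otimes\Q)=\Tor^R_{p+1}(A,\Q)$ for $p\geq1$. The latter lies in ranks at most $p+5\leq6p$. Filtering a module by homological degree and by rank reduces it to shifted copies of $\Q$. By induction, $H_p(I^{\otimes s}\otimes\Q)$ vanishes for $p<s$ and lies in ranks at most $6p$. So it has $k_1,k_2\leq12p$. Now filter $B$ by rank. $\Box$

\subsection{Vanishing of the primitive part}

Put $L_{s,\tau}=I^{\otimes s}\otimes A_\tau$, and let $L'_{s,\tau}$ be its summand of total label $\sigma$. Right multiplication by $\tau$ acts on both.

\begin{lemma}\label{lem_loc}
If $e=\deg\tau\geq3$ is odd, every class in $H_*(L'_{s,\tau})$ is annihilated by a power of $\tau$.
\end{lemma}
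{\it Proof.} Write $\tau_j=\rho^j\tau$ for $j\in\Z/e$. The element $c=\sum_j\Theta_{\tau_j}$ is central in $H$. By Lemma \ref{lem_label}(a), $H^j=H_*(M^{\tau_j})$ is a quotient algebra of $H$. In it $\tau_i=0$ for $i\neq j$, and so $c=\tau_j^e$.

The sets $M^{\tau_j}$ meet only in the unit. By Proposition \ref{prop_nil}, $c$ is locally nilpotent on the homology of the complement of their union. Hence
\begin{equation}\label{prod}
H[c^{-1}]=\prod_jH^j[\tau_j^{-1}],
\end{equation}
and similarly for $H_{>0}$.

The bar complexes give a first quadrant spectral sequence converging to $H_*(L_{s,\tau})$. It starts from the homology of the derived tensor product
\[
T=H_{>0}\otimes_H\dots\otimes_HH_{>0}\otimes_HA_\tau.
\]
On $A_\tau$ the element $c$ acts as $\tau^e$. Since $c$ is central, $T[\tau^{-1}]$ is the same tensor product with every term localized at $c$. The last term is then a module over the factor $j=0$ of \eqref{prod}. So $T[\tau^{-1}]$ is the corresponding tensor product over $H^0[\tau^{-1}]$. This is also the localization of the summand of $T$ with total label $\tau$. Therefore the homology of all other summands vanishes after inverting $\tau$. Localization is exact, so the same holds for the abutment. $\Box$

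\subsection{End of the proof}

Let $(n,k)$ be a type with $\mu\geq12p+14$. We claim that the cone of right multiplication by $\sigma$ on $L'_{s,\tau}$ has no homology of degree $p$ in type $(n+1,k_1+1,k_2+1)$.

If $\deg\tau$ is even, then $A_\tau$ lies in $\mu=0$, and Lemma \ref{lem_I} gives the claim. The same applies to the quotient $\Q$ of $A$.

If $\deg\tau$ is odd, Lemmas \ref{lem_kos} and \ref{lem_I} show that $H_p$ of the cone of $\tau$ on $L_{s,\tau}$ lies in $\mu\leq12p+2$. For $\tau=\sigma$ we have $L'_{s,\sigma}=L_{s,\sigma}$, and this is the claim. For $\deg\tau\geq3$, the bound in degree $p+1$ shows that $\tau$ is injective on $H_p(L'_{s,\tau})$ in all types with $\mu\geq12p+14$. Multiplication by $\tau$ increases $\mu$, so all its powers are injective there. By Lemma \ref{lem_loc}, $H_p(L'_{s,\tau})=0$ in these types. This proves the claim.

Now consider the tower $\dots\to I^{\otimes2}\to I\to R$. Its successive cones are $I^{\otimes s}\otimes A$, which are filtered by the complexes just considered. The term $I^{\otimes s}$ has no homology below degree $s$. Right multiplication by $\sigma$ acts on the whole tower and preserves the summands of label $\sigma$. Hence the claim holds for the primitive part of $R$ itself. Taking $p=d$ and $p=d+1$ proves Theorem \ref{stab}. $\Box$

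\section{Proof of Theorem \ref{main}}\label{sect_main}

Put $a=\deg Q_1=(n-k_1)/2$ and $b=\deg Q_2=(n-k_2)/2$. Multiplication by $\sigma$ preserves $a$ and $b$.

Up to homotopy, $\Phi$ takes this multiplication to the addition of one distant point of each colour. Indeed, after a slight compression of the critical values, the source of $f\cdot\sigma$ contains the discs $f^{-1}(\D)$ and $\sigma^{-1}(\D)$. They are joined to infinity by the root ray, which fixes their framings. By Theorem \ref{stab} and Remark \ref{rem_conf}, we may therefore assume that $n$ is as large as we like compared with $a$, $b$ and $d$.

\subsection{Resolution of the discriminant}

Let $B$ be the space of coprime monic pairs $(D_1,D_2)$ of degrees $k_1,k_2$. Let $Y$ be the space of monic solutions of $D_1Q_1^2-D_2Q_2^2=1$ with the given degrees, with no squarefreeness condition. We extend $\Phi$ to $\Phi:Y\to B$.

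For $s=(s_1,s_2)$, put $S_1=\prod_{i\leq s_1}(z-u_i)$ and $S_2=\prod_{i\leq s_2}(z-w_i)$. Let $B^s$ be the space of tuples $(u,w,E_1,E_2)$ with $(S_1^2E_1,S_2^2E_2)\in B$. It is smooth and finite over $B$. Its pullback $Y^s$ to $Y$ is given by
\begin{equation}\label{Ys}
E_1(S_1Q_1)^2-E_2(S_2Q_2)^2=1.
\end{equation}
Here $S_1Q_1S_2Q_2$ divides $f'$. So $f$ has at most $r-1-|s|$ critical values other than $0$ and $1$, and $\dim Y^s\leq r-|s|$.

If $n\geq2(a+b+|s|)$, then \eqref{Ys} can be solved for $E_1,E_2$ by B\'ezout's identity. In this case $Y^s$ is an affine bundle over the space of $(u,w,Q_1,Q_2)$ with $S_1Q_1$ and $S_2Q_2$ coprime. It is then smooth of dimension $r-|s|$. In particular $Y$ is smooth and irreducible, and so $\Phi^{-1}(\Conf(k))=X_n(k)$.

We use the sheaf form of Vassiliev's resolution. The constant sheaf on $\Conf(k)$, extended by zero to $B$, is resolved by the sign-isotypic parts of the direct images from the $B^s$, placed in degree $|s|$. On a stalk this is the augmented cochain complex of the simplex spanned by the multiple roots. Pulling back gives the same resolution on $Y$.

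The dual spectral sequences in Borel--Moore homology compute $H^i(\Conf(k))$ and $H^i(X_n(k))$. The Gysin pullback along $\Phi$ maps the first to the second. By the dimension bound, the terms with $|s|>i$ vanish in total degree $i$. For $|s|\leq i\leq d+1$, Poincar\'e duality identifies the map on terms with
\begin{equation}\label{terms}
\Phi^*:H^{i-|s|}(B^s)^{\rm sgn}\longrightarrow H^{i-|s|}(Y^s)^{\rm sgn}.
\end{equation}
It suffices to show that these maps are isomorphisms.

A stratum where two of the $u_i$, or two of the $w_i$, coincide is fixed pointwise by a transposition. So it contributes nothing to the sign part, and we may remove these strata. Then $B^s$ and $Y^s$ are fiber bundles over the space of distinct points $(u,w)$. By the Serre spectral sequence, it remains to compare their fibers in degrees up to $d+2$.

\subsection{Comparison with continuous maps}

Fix distinct points $(u,w)$. Let $Z_{\alpha,\beta}$ be the space of monic pairs $(P_1,P_2)$ of degrees $\alpha,\beta$ such that $S_1P_1$ and $S_2P_2$ have no common zero. Let $\cZ_{\alpha,\beta}$ be the space of continuous pairs on $\C$ with the same property and with $P_1/z^\alpha\to1$, $P_2/z^\beta\to1$ at infinity. We view these as sections of $\mathcal O(\alpha)\oplus\mathcal O(\beta)$ on $\mathbb P^1$.

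We need the following extension of Segal's theorem \cite{Seg}, a special case of \cite[Theorem 1.1]{Aum}. {\it Let $\mathcal E$ be a $j$-jet ample vector bundle on $\mathbb P^1$, and let $\mathcal T\subset\mathcal E$ be a closed subvariety of codimension at least two. The inclusion of the holomorphic sections avoiding $\mathcal T$ into the continuous ones is a homology isomorphism in degrees less than $j$.}

Take for $\mathcal T$ the zero section, the lines $P_2=0$ over the $u_i$ and $\infty$, and the lines $P_1=0$ over the $w_i$ and $\infty$. The two spaces of sections are $Z_{\alpha,\beta}\times(\C^*)^2$ and $\cZ_{\alpha,\beta}\times(\C^*)^2$. So $Z_{\alpha,\beta}\to\cZ_{\alpha,\beta}$ is a homology isomorphism in degrees less than $\min(\alpha,\beta)$.

\begin{lemma}\label{lem_sq}
Squaring both coordinates gives a rational homology isomorphism $\cZ_{a,b}\to\cZ_{2a,2b}$.
\end{lemma}
{\it Proof.} Up to homotopy, $\cZ_{\alpha,\beta}$ consists of maps of a large disc to $\C^2\setminus0\simeq S^3$ with fixed boundary values, which take each marked point into a copy of $\C\times\C^*$. Evaluation at the marked points is a fibration with fiber $\Omega^2S^3\times(\Omega S^3)^{|s|}$. It is pulled back from the simply connected space $(\C^2\setminus0)^{|s|}$, so its monodromy on homology is trivial. Squaring has degree $4$ on $S^3$ and degree $2$ on the circle $\C\times\C^*$. It is thus a rational homology isomorphism on the base and on the fiber. $\Box$

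\smallskip
Put $\alpha=k_1-2s_1$ and $\beta=k_2-2s_2$; these numbers are large. The fiber of $B^s$ is $Z_{\alpha,\beta}$. Let $Y_0$ be the fiber of $Y^s$, and let
\[
\mathcal Y=\{(E,F)\in\cZ_{\alpha,\beta}\times\cZ_{2a,2b}:\ S_1^2E_1F_1-S_2^2E_2F_2=1\}.
\]
The equation is linear in $E$ and in $F$. Given one of them, it can be solved for the other near each point of $\mathbb P^1$. By partitions of unity and convexity, both projections of $\mathcal Y$ are weak equivalences.

Map $Y_0$ to $\mathcal Y$ by $(E,Q)\mapsto(E,Q^2)$. The composite with the second projection is
\[
Y_0\longrightarrow Z_{a,b}\longrightarrow\cZ_{a,b}\longrightarrow\cZ_{2a,2b}.
\]
The first arrow is an affine bundle. By Lemma \ref{lem_sq}, the composite is a homology isomorphism in degrees less than $\min(a,b)$. So the same holds for the composite $Y_0\to Z_{\alpha,\beta}\to\cZ_{\alpha,\beta}$ with the first projection, and hence for $Y_0\to Z_{\alpha,\beta}$. Since $\min(a,b)\geq6d+13$, the maps \eqref{terms} are isomorphisms. This proves Theorem \ref{main}. $\Box$

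\section{Links to moduli of Abel curves and to finite fields}\label{sect_appl}

Put $m=\min(k_1,k_2,n-k_1,n-k_2)$, where $(n,k)\in\Gamma$.

\subsection{Moduli of Abel curves}

Let $\mathcal A_n(k)$ be the component, with partition $\{k_1,k_2\}$, of the space of polynomials $D$ with a primitive solution of degree $n$, taken modulo affine changes of $z$. This is the coarse moduli space studied in \cite{BG}.

\begin{corollary}
Let $m\geq12d+26$. If $k_1\neq k_2$, then $H^d(\mathcal A_n(k))\cong H^d(\Conf(k))$. If $k_1=k_2$, then $H^d(\mathcal A_n(k))$ is the part of $H^d(\Conf(k))$ invariant under exchange of the colours. In both cases it is of Hodge type $(d,d)$.
\end{corollary}
{\it Proof.} The space $\mathcal A_n(k)$ is the quotient of $X_n(k)$ by the translations and $\rho$, and also by $\iota$ if $k_1=k_2$. Under $\Phi$, the map $\rho$ becomes a rotation, which acts trivially on cohomology. The map $\iota$ becomes a rotation combined with the exchange of colours. Finally, $\Conf(k)$ is a finite quotient of a complement of hyperplanes, whose $H^d$ has type $(d,d)$. $\Box$

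\smallskip
Thus the cusp forms present in genus one leave no trace in the stable range.

\subsection{Counting Pell--Abel equations}

Hooley \cite{Hoo} studied the number of integer Pell equations with a small fundamental solution. The next theorem treats a polynomial version of this problem, one partition at a time.

\begin{theorem}\label{count}
Let $q$ be a power of a prime $p>n$, and let $m\geq26$. Then
\[
\Big|\#X_n(k)(\F_q)-q^{-g-1}\,\#\Conf(k)(\F_q)\Big|\leq16^n\,q^{\,g+1-(m-25)/24}.
\]
\end{theorem}
{\it Proof.} Stratify $X_n(k)$ over $\Z[1/n!]$ by the ramification type of $f$. Each stratum is a tame Hurwitz scheme. It is finite \'etale over the product of $\mathbb A^1$ and a configuration space of points in $\mathbb A^1\setminus\{0,1\}$, see \cite{RoW}. The ordered configuration space has a smooth compactification with a relative normal crossings boundary. So, as in \cite[Proposition 7.7]{EVW}, the compactly supported $\ell$-adic cohomology of each stratum is lisse over $\Z[1/(\ell\, n!)]$. The same then holds for $X_n(k)$.

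Since $X_n(k)$ is smooth, Poincar\'e duality identifies its cohomology in characteristic $p$ with that in characteristic zero, compatibly with $\Phi^*$. By Theorem \ref{main}, the map $\Phi^*$ is a Frobenius-equivariant isomorphism on $H^i$ for $i\leq d=\lfloor(m-26)/12\rfloor$.

For a smooth variety of dimension $N$, the number of points is $q^N\sum_i(-1)^i{\rm tr}({\rm Frob}^{-1}|H^i)$. By Deligne's theorem \cite{Del}, the eigenvalues of ${\rm Frob}^{-1}$ on $H^i$ have modulus at most $q^{-i/2}$. Our two varieties have dimensions $r$ and $2r$, with $r=g+1$. So the terms with $i\leq d$ cancel in the difference.

The total Betti number of $X_n(k)$ is at most $8^n$ by Proposition \ref{prop_tor}. That of $\Conf(k)$ is at most the number $\binom{2r}{k_1}2^{2r-1}\leq16^n/2$ of its Fox--Neuwirth cells. It remains to note that $d+1\geq(m-25)/12$. $\Box$

\smallskip
Suppose that $m\geq\delta n$ for a fixed $\delta>0$. Since $q>n$, the error in Theorem \ref{count} is then smaller than the main term by a factor which decays faster than exponentially in $n$. So, among all pairs $(D_1,D_2)$ with squarefree product, the proportion for which $D_1Q_1^2-D_2Q_2^2=1$ has a primitive monic solution of degree $n$ is asymptotic to $q^{-g-1}$. This holds already over $\F_p$ with $p$ the first prime after $n$. The case of fixed $q$ and growing $n$ involves wild ramification and is not covered by our argument.

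\end{document}
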